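\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:formal}}
\newtheorem*{introB}{Theorems~\ref{thm:R} and~\ref{thm:p}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Lower central series of split extensions]
{A short proof of the decomposition theorem for lower central series
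of split extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darn\'e and Suciu proved a general decomposition theorem for the
$\cP$-lower central series of a semi-direct product, where $\cP$ is a
property of filtrations, and applied it to the rational, mod-$q$ and
Zassenhaus series. We give a short, self-contained proof of the general
theorem and of these applications. The theorem is read off from a
universal property. Its hardest hypothesis is checked by two elementary
devices: viewing the graph of an automorphism as a morphism into a
semi-direct product, and enlarging a central filtration one step at a
time. Dark's theorem, explicit formulas for envelopes and computations
in Lie algebras are no longer needed.
\end{abstract}

\maketitle

\section*{Introduction}

Falk and Randell~\cite{FR} showed that the lower central series (LCS) of
$H\rtimes K$ is the product of those of $H$ and $K$ when $K$ acts
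trivially on $H^{\ab}$. Darn\'e and Suciu~\cite{DS} treat arbitrary
actions, and several variants of the LCS, by means of one general
decomposition theorem. We give a short proof of that theorem and of each
of its instances. The only outside result used in the arguments is the
Three Subgroups Lemma.

\subsection*{Variants of the lower central series}
Let $\cP$ be a property of filtrations that implies centrality. The
\emph{$\cP$-envelope} $F_*^\cP$ of a filtration $F_*$ is the smallest
$\cP$-filtration containing it. The envelope $\gamma_*^\cP(G)$ of the
LCS is the smallest $\cP$-filtration on $G$; we write $\gr_*^\cP(G)$ for
its associated graded. The examples in~\cite{DS} are the following.
\begin{itemize}
\item Central filtrations with torsion-free quotients give the rational
LCS of Stallings~\cite{St}. More generally, one can forbid torsion only
at the primes of a set $\pi$; such filtrations are called
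\emph{$\pi$-free}.
\item Central filtrations with $F_n^q\subseteq F_{n+1}$, for an integer
$q\ge1$, are said to be of \emph{$q$-torsion}. They give Stallings'
mod-$q$ LCS.
\item $N$-series with $F_n^p\subseteq F_{pn}$, for a prime $p$, are
called \emph{$N_p$-series}. They give the series of Zassenhaus~\cite{Za}.
\end{itemize}
When $K$ acts on $H$, set $\gamma_1^K(H)=H$ and
$\gamma_{n+1}^K(H)=[H\rtimes K,\gamma_n^K(H)]$. The decomposition
$\gamma_*(H\rtimes K)=\gamma_*^K(H)\rtimes\gamma_*(K)$ of the ordinary
LCS is due to Darn\'e~\cite{Da2} and to Guaschi and Pereiro~\cite{GP}.

\subsection*{Main results}
The general theorem of~\cite[\S2.5]{DS} has five hypotheses, which we
recall in \S\ref{sec:hyp}. The first three say that $\cP$ is stable
under natural constructions. The fourth says that envelopes exist, and
the fifth that automorphisms act on an envelope at least as trivially as
on the original filtration.

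\begin{introA}[Darn\'e--Suciu]
Under \ref{H0}--\ref{H4}, the following hold for every group $G$ and
every action of a group $K$ on a group $H$.
\begin{enumerate}
\item $\gamma_*^\cP(G)$ is an $N$-series.
\item $\gamma_*^\cP(H\rtimes K)=\gamma_*^K(H)^\cP\rtimes\gamma_*^\cP(K)$.
\item $\gamma_*^K(H)^\cP=\gamma_*^\cP(H)$ if and only if $K$ acts
trivially on $\gr_*^\cP(H)$. In that case,
$\gr_*^\cP(H\rtimes K)\cong\gr_*^\cP(H)\rtimes\gr_*^\cP(K)$ canonically,
as graded Lie rings.
\end{enumerate}
\end{introA}

Most of the work in~\cite{DS} goes into applying this to the examples,
in \S\S3--6 of that paper. We prove these applications as well.

\begin{introB}
Hypotheses \ref{H0}--\ref{H4} hold for $\pi$-free central filtrations,
for $q$-torsion central filtrations and for $N_p$-series. The condition
in \textup{(3)} holds exactly when $K$ acts trivially on
$H^{\ab}\otimes R$, where $R$ is $\Z[\pi^{-1}]$, $\Z/q$ and $\Fp$,
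respectively. In the first case, envelopes are given by $\pi$-isolators.
In the other two, the isomorphism in \textup{(3)} respects the power
operations.
\end{introB}

\subsection*{The method}
In~\cite{DS}, the general theorem is deduced from the decomposition of
the ordinary LCS and two lemmas on envelopes. For each example, the
envelope is then computed and its associated graded is analyzed. This
uses a theorem of Mal'cev and rationalization in the first case, and
Dark's theorem \cite[Thm.~IV.1.11]{Pa} in the other two. The last case
also uses Lazard's restricted Lie algebra and its derivations. We
replace all of this by three observations.
\begin{enumerate}[(a)]
\item The filtration $H\cap\gamma_*^\cP(H\rtimes K)$ is the smallest
$\cP$-filtration on $H$ whose quotients are trivial $K$-modules
(Proposition~\ref{prop:universal}). Statements (2) and (3) follow at
once, and the ordinary LCS becomes a special case.
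\item For $\varphi\in\Aut(H)$, the map $x\mapsto(\varphi(x)x^{-1},x)$ is
a morphism into a semi-direct product (Lemma~\ref{lem:graph}). This
makes \ref{H4} a formal consequence of the other hypotheses for
$N_p$-series, so their envelopes never have to be described. It also
reduces the condition in (3) to degree one, in all cases at once.
\item Morphisms of abelian groups preserve torsion elements and
multiples of $q$. Adjoining such elements to a central filtration
therefore keeps it central (Lemma~\ref{lem:step}). Repeating this step
gives \ref{H3} and \ref{H4} for the first two examples together.
\end{enumerate}
The one remaining computation concerns $p$-th powers
(Lemma~\ref{lem:power}). It follows from the Hall--Petresco formula,
whose short proof we include.

\subsection*{Outline of the paper}
Section~\ref{sec:basic} fixes notation. Section~\ref{sec:formal} proves
the general theorem and contains (a) and (b). Section~\ref{sec:R} treats
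$\pi$-free and $q$-torsion filtrations, and Section~\ref{sec:p} treats
$N_p$-series. Each of the last three sections ends with an account of
what is borrowed from earlier work.

\section{Basic notions}\label{sec:basic}

The material of this section is standard; see \cite{La,Da1,DS}. We
include the two proofs that we rely on.

\subsection{Commutators and filtrations}
We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^xy=xyx^{-1}$, so that
\begin{equation}\label{eq:comm}
[z,xy]=[z,x]\cdot{}^x[z,y],\qquad [xy,z]={}^x[y,z]\cdot[x,z].
\end{equation}
Groups act by automorphisms. If $K$ acts on $H$, commutators are taken
in $H\rtimes K$; thus $[k,h]=(k\cdot h)h^{-1}$. The Three Subgroups Lemma
says that, for subgroups $A,B,C$ of a group, any normal subgroup
containing $[A,[B,C]]$ and $[B,[A,C]]$ contains $[[A,B],C]$.

A \emph{filtration} $F_*$ on $H$ is a chain of subgroups
$H=F_1\supseteq F_2\supseteq\cdots$. It is \emph{central} if
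$[H,F_n]\subseteq F_{n+1}$ for all $n$, and an \emph{$N$-series} if
$[F_i,F_j]\subseteq F_{i+j}$ for all $i,j$. For a central filtration we
put $\gr_n(F_*)=F_n/F_{n+1}$. If $K$ acts on $H$, we call $F_*$
\emph{$K$-central} if it is central and $[K,F_n]\subseteq F_{n+1}$ for
all $n$. Equivalently, $[H\rtimes K,F_n]\subseteq F_{n+1}$ for all $n$.
Thus $\gamma_*^K(H)$ is the smallest $K$-central filtration on $H$.

Commutators make the associated graded of an $N$-series into a Lie ring.
For an $N_p$-series, $x\mapsto x^p$ makes it a restricted Lie
algebra~\cite[Thm.~2.1, Cor.~6.8]{La}. For a $q$-torsion central
filtration, $x\mapsto x^q$ induces an operation of degree one. These
structures appear in our conclusions, but play no role in the arguments.

\subsection{The Kaloujnine filtration}
Let $F_*$ be a filtration of $H$ by normal subgroups. For $j\ge1$, put
\[
\cA_j(F_*)=\{\varphi\in\Aut(H)\mid
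[\varphi,F_i]\subseteq F_{i+j}\text{ for all }i\ge1\}.
\]
Such a $\varphi$ maps each $F_i$ and each $F_i\setminus F_{i+1}$ into
itself, so $\varphi(F_i)=F_i$. Hence $\cA_j(F_*)$ is the group of
automorphisms that stabilize every $F_i$ and act trivially on every
$F_i/F_{i+j}$.

\begin{lemma}[Kaloujnine \cite{Ka}]\label{lem:Kal}
$\cA_*(F_*)$ is an $N$-series on $\cA_1(F_*)$.
\end{lemma}

\begin{proof}
The subgroup $F_{n+i+j}$ is normal in $H\rtimes\cA_1$. It contains
$[\cA_i,[\cA_j,F_n]]$ and $[\cA_j,[\cA_i,F_n]]$, hence also
$[[\cA_i,\cA_j],F_n]$.
\end{proof}

In particular, the preimage of $\cA_*(\gamma_*(G))$ under the
conjugation action of $G$ is central, so it contains $\gamma_*(G)$. This
is the familiar fact that $\gamma_*(G)$ is an $N$-series.

\subsection{Semi-direct products}
Let $K$ act on $H$, and let $K_*$ and $H_*$ be central filtrations on
these groups. We say that $K_*$ \emph{acts on} $H_*$ if
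$[K_j,H_i]\subseteq H_{i+j}$ for all $i,j$. We then write
$H_*\rtimes K_*$ for the filtration of $H\rtimes K$ by the subgroups
$H_nK_n$.

\begin{lemma}\label{lem:sdp}
The filtration $H_*\rtimes K_*$ is central, and it is an $N$-series if
$H_*$ and $K_*$ are. For every $n$ there is a split exact sequence
\[
0\longrightarrow\gr_n(H_*)\longrightarrow\gr_n(H_*\rtimes K_*)
\longrightarrow\gr_n(K_*)\longrightarrow0.
\]
The maps and the splitting respect brackets and power operations,
whenever these are defined.
\end{lemma}

\begin{proof}
The subgroup $H_n$ is normal in $H\rtimes K$. Modulo $H_n$, the subgroup
$K_n$ is centralized by $H$ and normalized by $K$, so $H_nK_n$ is
normal too. Modulo $H_{i+j}K_{i+j}$, both $H_i$ and $K_i$ commute with
both $H_j$ and $K_j$, provided that $i=1$ or that $H_*$ and $K_*$ are
$N$-series. This proves the first sentence. The exact sequence comes
from the split extensions $H_n\to H_nK_n\to K_n$. All its maps are
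induced by group morphisms, which preserve commutators and powers.
\end{proof}

\section{Splitting the \texorpdfstring{$\cP$}{P}-lower central series}
\label{sec:formal}

In this section we prove the general theorem. We then show how to obtain
its last hypothesis, and the condition in its last statement, without
computation.

\subsection{The hypotheses}\label{sec:hyp}
Following \cite[\S\S2.1, 2.5]{DS}, fix a property $\cP$ of filtrations
and a weaker property $\cQ$, the \emph{context}. Throughout,
$\cP$-filtrations are central and $\cQ$-filtrations consist of normal
subgroups. The series $\gamma_*^K(H)$, which include the ordinary LCS,
are assumed to satisfy $\cQ$, so that their envelopes make sense. The
hypotheses are:
\begin{enumerate}[label=\textup{(H\arabic*)},start=0]
\item\label{H0} Preimages of $\cP$-filtrations under group morphisms
satisfy $\cP$.
\item\label{H1} $\cA_*(F_*)$ satisfies $\cP$ whenever $F_*$ does.
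\item\label{H2} $H_*\rtimes K_*$ satisfies $\cP$ whenever $K_*$ acts on
$H_*$ and both satisfy $\cP$.
\item\label{H3} Each $\cQ$-filtration $F_*$ has a $\cP$-envelope
$F_*^\cP$.
\item\label{H4} $\cA_j(F_*)\subseteq\cA_j(F_*^\cP)$ for each
$\cQ$-filtration $F_*$ and each $j\ge1$.
\end{enumerate}
Every $\cP$-filtration on $G$ contains $\gamma_*(G)$, so
$\gamma_*^\cP(G)=\gamma_*(G)^\cP$ is the smallest one. By \ref{H0}, any
morphism $G\to G'$ sends $\gamma_n^\cP(G)$ into $\gamma_n^\cP(G')$.

\subsection{The decomposition theorem}

\begin{proposition}\label{prop:universal}
Assume \ref{H0}--\ref{H3}, and let $K$ act on $H$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\gamma_*^\cP(K)$ acts on every $K$-central $\cP$-filtration on
$H$.
\item There is a smallest $K$-central $\cP$-filtration $M_*$ on $H$, and
$\gamma_*^\cP(H\rtimes K)=M_*\rtimes\gamma_*^\cP(K)$.
\end{enumerate}
\end{proposition}

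\begin{proof}
Let $F_*$ be a $K$-central $\cP$-filtration. The preimage of
$\cA_*(F_*)$ under $K\to\cA_1(F_*)$ satisfies $\cP$ by \ref{H0} and
\ref{H1}, so it contains $\gamma_*^\cP(K)$. This is (i).

Put $M_*=H\cap\gamma_*^\cP(H\rtimes K)$. It is $K$-central, and it
satisfies $\cP$ by \ref{H0}. The morphisms
$H\rtimes K\rightleftarrows K$ preserve $\gamma_*^\cP$, which gives the
product formula. For $F_*$ as above, $F_*\rtimes\gamma_*^\cP(K)$
satisfies $\cP$ by (i) and \ref{H2}, so it contains
$\gamma_*^\cP(H\rtimes K)$. Intersecting with $H$ gives
$M_*\subseteq F_*$.
\end{proof}

\begin{theorem}\label{thm:formal}
Under \ref{H0}--\ref{H4}, the following hold for every group $G$ and
every action of a group $K$ on a group $H$.
\begin{enumerate}
\item $\gamma_*^\cP(G)$ is an $N$-series.
\item $\gamma_*^\cP(H\rtimes K)=\gamma_*^K(H)^\cP\rtimes\gamma_*^\cP(K)$.
\item $\gamma_*^K(H)^\cP=\gamma_*^\cP(H)$ if and only if $K$ acts
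trivially on $\gr_*^\cP(H)$. In that case,
$\gr_*^\cP(H\rtimes K)\cong\gr_*^\cP(H)\rtimes\gr_*^\cP(K)$ canonically,
as graded Lie rings.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) is Proposition~\ref{prop:universal}(i) for $G$ acting on
itself by conjugation. For (2), note that $M_*$ contains
$\gamma_*^K(H)$, hence its envelope. That envelope is $K$-central by
\ref{H4}, so it equals $M_*$. For (3), the smallest $\cP$-filtration
$\gamma_*^\cP(H)$ equals $M_*$ exactly when it is $K$-central. The
isomorphism is given by Lemma~\ref{lem:sdp}.
\end{proof}

\subsection{The graph of an automorphism}
All our examples have the following further property.
\begin{enumerate}[label=\textup{(S)}]
\item\label{S} If $F_*$ satisfies $\cP$, so does the shifted filtration
$F_{*+1}$ on $F_2$.
\end{enumerate}

\begin{lemma}\label{lem:graph}
Assume \ref{H0}, \ref{H2} and \ref{S}. Let $E_*$ be an $N$-series on $H$
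that satisfies $\cP$. Let $\varphi\in\Aut(H)$ and $j\ge1$ be such that
$[\varphi,H]\subseteq E_{1+j}$. Then
\[
D_n=\{x\in E_n\mid[\varphi,x]\in E_{n+j}\}
\]
defines a $\cP$-filtration on $H$.
\end{lemma}

\begin{proof}
Since $E_*$ is an $N$-series, it acts by conjugation on $E_{*+j}$. By
\ref{S} and \ref{H2}, $E_{*+j}\rtimes E_*$ is a $\cP$-filtration on
$E_{1+j}\rtimes H$. The first identity in \eqref{eq:comm} says that
\[
H\longrightarrow E_{1+j}\rtimes H,\qquad x\longmapsto([\varphi,x],x)
\]
is a group morphism. The preimage of $E_{*+j}\rtimes E_*$ is $D_*$, so
\ref{H0} applies.
\end{proof}

\begin{corollary}\label{cor:graph}
Assume \ref{H0}--\ref{H3} and \ref{S}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An automorphism of $H$ that is trivial on $\gr_1^\cP(H)$ is
trivial on $\gr_*^\cP(H)$.
\item If all $\cP$-filtrations are $N$-series, then \ref{H4} holds.
\end{enumerate}
\end{corollary}

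\begin{proof}
For (i), apply the lemma with $j=1$ to $E_*=\gamma_*^\cP(H)$, which is
an $N$-series by Proposition~\ref{prop:universal}(i). For (ii), apply it
to $E_*=F_*^\cP$ and $\varphi\in\cA_j(F_*)$, noting that $D_*$ contains
$F_*$. In both cases the minimality of $E_*$ forces $D_*=E_*$, which
means that $\varphi\in\cA_j(E_*)$.
\end{proof}

\begin{remark}
Statement (2) of the theorem does not follow from \ref{H0}--\ref{H3}
alone. The $N$-series with $F_{2n-1}=F_{2n}$ for all $n$ satisfy these
four hypotheses. Let $K=\Z$ act on $H=\Z^2$ by a non-trivial
transvection. The envelope of $\gamma_*^K(H)$ is $(H,H,0,0,\dots)$,
which is not $K$-central.
\end{remark}

\subsection{A guide to the literature}
For the ordinary LCS, Proposition~\ref{prop:universal} is due to
Darn\'e~\cite{Da2}. Its proof is the argument that \cite{DS} applies to
the single filtration $\gamma_*^\cP(H)$ in proving (3). The point here
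is that it applies to every $K$-central $\cP$-filtration, and then
proves the whole theorem. It is also remarked in \cite[\S2.5]{DS} that
only the case $j=1$ of \ref{H4} is needed.

The correspondence between crossed homomorphisms and sections of a
semi-direct product is classical. Crossed homomorphisms of filtered
groups are studied in \cite[\S2]{Da1}, and the filtration
$\gamma_{*+1}\rtimes\gamma_*$ occurs in \cite{Da2}. We do not know of an
earlier use of these ideas to obtain \ref{H4}.

\section{Torsion-free and \texorpdfstring{$q$}{q}-torsion filtrations}
\label{sec:R}

We handle the first two examples together. Fix a commutative ring $R$.
For an abelian group $A$, put
\[
\rho(A)=\ker(A\longrightarrow A\otimes R).
\]
Every morphism $A\to B$ sends $\rho(A)$ into $\rho(B)$. Moreover,
$\rho(A)=0$ if and only if $A$ embeds in an $R$-module. This condition
passes to subgroups and to arbitrary products.

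\begin{definition}
An \emph{$R$-filtration} is a central filtration $F_*$ such that
$\rho(\gr_n(F_*))=0$ for all $n$.
\end{definition}

For $R=\Z[\pi^{-1}]$, the subgroup $\rho(A)$ is the $\pi$-torsion of
$A$, and we get the $\pi$-free central filtrations. The rational case
is $R=\Q$. For $R=\Z/q$ we have $\rho(A)=qA$, and we get the $q$-torsion
central filtrations. Our context is that of central filtrations, and we
write $F_*^R$, $\gamma_*^R$, $\gr_*^R$ for $F_*^\cP$, $\gamma_*^\cP$,
$\gr_*^\cP$.

\subsection{Proving (H0)--(H2)}

\begin{lemma}\label{lem:Reasy}
$R$-filtrations satisfy \ref{H0}--\ref{H2} and \ref{S}.
\end{lemma}

\begin{proof}
Property \ref{S} is clear. For \ref{H0}, the preimage of $F_*$ is
central and its quotients embed in those of $F_*$. Lemma~\ref{lem:sdp}
gives \ref{H2}. For \ref{H1}, let $x\in F_i$. By the second identity in
\eqref{eq:comm}, $\varphi\mapsto[\varphi,x]$ induces a morphism
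$\cA_j(F_*)\to\gr_{i+j}(F_*)$. As $i$ and $x$ vary, the kernels
intersect in $\cA_{j+1}(F_*)$. So each quotient of the $N$-series
$\cA_*(F_*)$ embeds in a product of quotients of $F_*$.
\end{proof}

\subsection{Proving (H3) and (H4)}
Given a central filtration $F_*$ on $H$, define $F_*^+$ by
\[
F_1^+=H,\qquad F_{n+1}^+/F_{n+1}=\rho(F_n/F_{n+1}).
\]
Since $F_{n+1}\subseteq F_{n+1}^+\subseteq F_n$, this is a filtration by
normal subgroups containing $F_*$.

\begin{lemma}\label{lem:step}
We have $\cA_j(F_*)\subseteq\cA_j(F_*^+)$ for all $j\ge1$, and $F_*^+$
is central. Every $R$-filtration containing $F_*$ contains $F_*^+$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cA_j(F_*)$. By \eqref{eq:comm} and centrality,
$x\mapsto[\varphi,x]$ induces a morphism
$\gr_n(F_*)\to\gr_{n+j}(F_*)$. This morphism preserves $\rho$, which
says that $[\varphi,F_{n+1}^+]\subseteq F_{n+j+1}^+$. Also
$[\varphi,F_1^+]\subseteq F_{1+j}\subseteq F_{1+j}^+$. Hence
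$\varphi\in\cA_j(F_*^+)$. Taking $j=1$ and $\varphi$ inner shows that
$F_*^+$ is central. Finally, if $D_*\supseteq F_*$ is an $R$-filtration,
then $\gr_n(F_*)\to\gr_n(D_*)$ kills $\rho(\gr_n(F_*))$. So
$F_{n+1}^+\subseteq D_{n+1}$.
\end{proof}

\begin{proposition}\label{prop:envelope}
Put $F_*^{(0)}=F_*$ and $F_*^{(r+1)}=(F_*^{(r)})^+$. Then
$E_*=\bigcup_rF_*^{(r)}$ is the envelope $F_*^R$, and
$\cA_j(F_*)\subseteq\cA_j(E_*)$ for all $j\ge1$. Thus \ref{H3} and
\ref{H4} hold.
\end{proposition}

\begin{proof}
By the lemma, $E_*$ is central, lies in every $R$-filtration containing
$F_*$, and satisfies $\cA_j(F_*)\subseteq\cA_j(E_*)$. It remains to see
that $E_*$ is an $R$-filtration. The group $\gr_n(E_*)$ is the direct
limit of the groups $\gr_n(F_*^{(r)})$, and $-\otimes R$ commutes with
direct limits. So an element of $\rho(\gr_n(E_*))$ comes from
$\rho(\gr_n(F_*^{(r)}))$ for some $r$. It is then represented by an
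element of $F_{n+1}^{(r+1)}\subseteq E_{n+1}$, so it is zero.
\end{proof}

The explicit form of the envelopes now comes as a by-product. A
\emph{$\pi$-number} is a positive integer with all its prime factors in
$\pi$.

\begin{corollary}\label{cor:explicit}
For $R=\Z[\pi^{-1}]$, the subgroup $F_n^R$ is the $\pi$-isolator
\[
\{x\in H\mid x^m\in F_n\text{ for some $\pi$-number }m\}.
\]
For $R=\Z/q$, it is generated by the elements $x^{q^j}$ with $x\in F_i$
and $i+j\ge n$.
\end{corollary}

\begin{proof}
In the first case, each element of $F_n^+$ has a power in $F_n$ whose
exponent is a $\pi$-number. By iteration, so does each element of
$F_n^R$. Conversely, if $x^m\in F_n$, then $x$ lies successively in
$F_1^R,\dots,F_n^R$, because the quotients of $F_*^R$ have no
$\pi$-torsion. In the second case, the given elements clearly lie in
$F_n^R$. Since $\gr_n(F_*)$ is abelian, $F_{n+1}^+$ is generated by
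$F_{n+1}$ and the $q$-th powers of any generating set of $F_n$. By
induction on $r$, every $F_n^{(r)}$ is therefore generated by elements
of the given form.
\end{proof}

\subsection{Conclusions}

\begin{theorem}\label{thm:R}
$R$-filtrations satisfy \ref{H0}--\ref{H4} in the context of central
filtrations. Hence $\gamma_*^R(G)$ is always an $N$-series, and
\[
\gamma_*^R(H\rtimes K)=\gamma_*^K(H)^R\rtimes\gamma_*^R(K).
\]
The first factor is $\gamma_*^R(H)$ if and only if $K$ acts trivially on
$H^{\ab}\otimes R$. In that case
$\gr_*^R(H\rtimes K)\cong\gr_*^R(H)\rtimes\gr_*^R(K)$ as graded Lie
rings, compatibly with the $q$-power operation when $R=\Z/q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Reasy} and Proposition~\ref{prop:envelope}, we may
apply Theorem~\ref{thm:formal} and Corollary~\ref{cor:graph}(i). The
power operation is covered by Lemma~\ref{lem:sdp}. It only remains to
identify $\gr_1^R(H)$. Let $N$ be the kernel of
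$H\to H^{\ab}\otimes R$. The second term of any $R$-filtration on $H$
contains $N$, and $(H,N,N,\dots)$ is an $R$-filtration. So
$\gr_1^R(H)=H/N$. This group embeds in $H^{\ab}\otimes R$ and spans it
over $R$, so $K$ acts trivially on one if and only if it does on the
other.
\end{proof}

For $R=\Z$, this is the decomposition of the ordinary LCS together with
the Falk--Randell theorem. Neither was used above.

\subsection{A guide to the literature}
The description of the $\pi$-free and $q$-torsion conditions by the
injectivity of $A\to A\otimes R$ appears in \cite[\S7]{DS}.
Lemma~\ref{lem:Reasy} is the usual Johnson homomorphism argument, as in
\cite[\S2.2]{DS}. The two formulas of Corollary~\ref{cor:explicit} are
obtained in \cite[\S\S3--4]{DS} from the theorems of Mal'cev and Dark.
The first extends a lemma of Massuyeau \cite[Lem.~4.4]{Ma} on
$N$-series. For $R=\Fp$, the Falk--Randell statement in
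Theorem~\ref{thm:R} is due to Bellingeri and Gervais
\cite[Thm.~3.3]{BG}. Iterating a functorial subgroup until it vanishes
is a familiar device from the theory of radicals. Its use in
Lemma~\ref{lem:step} appears to be new.

\section{\texorpdfstring{$p$}{p}-restricted filtrations}\label{sec:p}

Let $p$ be a prime. For $N_p$-series, Corollary~\ref{cor:graph} will
supply \ref{H4}, and only \ref{H1} and \ref{H2} need an argument. Both
are instances of one congruence.

\subsection{A congruence for \texorpdfstring{$p$}{p}-th powers}

\begin{lemma}[Hall \cite{Ha}, Petresco \cite{Pe}]\label{lem:HP}
Let $x,y$ be elements of a group $\Gamma$, and let $m\ge2$. There are
elements $c_r\in\gamma_r(\Gamma)$ such that
\[
x^my^m=(xy)^m\,c_2^{\binom m2}c_3^{\binom m3}\cdots c_m.
\]
\end{lemma}

\begin{proof}
We work in the group of $\Gamma$-valued functions on the set of subsets
of $\{1,\dots,m\}$. For $g\in\Gamma$ and $S\ne\varnothing$, let $g^S$ be
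the function equal to $g$ on the sets containing $S$, and to $1$
elsewhere. Put $B_S=\{g^S\mid g\in\gamma_{|S|}(\Gamma)\}$. Since
$[g^S,h^T]=[g,h]^{S\cup T}$, we have $[B_S,B_T]\subseteq B_{S\cup T}$.
List the non-empty subsets $S_1,S_2,\dots$ in order of non-decreasing
size. For each $k$, the subgroup generated by the $B_{S_l}$ with
$l\ge k$ is then normalized by every $B_S$. Hence the ordered product
$B_{S_1}B_{S_2}\cdots$ is a group, and we can write
\[
x^{\{1\}}\cdots x^{\{m\}}\,y^{\{1\}}\cdots y^{\{m\}}
=\prod_S(c_S)^S,\qquad c_S\in\gamma_{|S|}(\Gamma).
\]
Evaluating at $T$ gives
$x^{|T|}y^{|T|}=\prod_{\varnothing\ne S\subseteq T}c_S$. By induction on
$|T|$, this shows that $c_T$ depends only on $|T|$, and it equals $xy$
when $|T|=1$. Now take $T=\{1,\dots,m\}$.
\end{proof}

\begin{lemma}\label{lem:power}
Let $K$ act on $H$, and let $F_*$ be an $N_p$-series on $H$. Let
$k\in K$ act by an element of $\cA_j(F_*)$, and let $x\in F_i$ with
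$i\ge j$. Then, in $H\rtimes K$,
\[
(xk)^p\in F_{i+(p-1)j}\;k^p.
\]
\end{lemma}

\begin{proof}
The group $\Gamma=\langle x,k\rangle$ normalizes each $F_n$ and acts
trivially on $F_n/F_{n+j}$, and its two generators commute modulo
$F_{i+j}$. Hence $\gamma_r(\Gamma)\subseteq F_{i+(r-1)j}$ for $r\ge2$.
Apply Lemma~\ref{lem:HP} to $x$ and $k$, with $m=p$. The factor $c_p$
lies in $F_{i+(p-1)j}$. The factors $x^p$ and $c_r^{\binom pr}$, for
$2\le r<p$, are $p$-th powers of elements of $F_i$. So they lie in
$F_{pi}\subseteq F_{i+(p-1)j}$. Modulo this subgroup, the formula reads
$k^p\equiv(xk)^p$.
\end{proof}

\subsection{Proving (H0)--(H4)}

\begin{proposition}\label{prop:p}
$N_p$-series satisfy \ref{S} and \ref{H0}--\ref{H4}, in the context of
all filtrations by normal subgroups.
\end{proposition}

\begin{proof}
Hypothesis \ref{H0} is clear, and \ref{S} holds because
$p(n+1)\ge pn+1$. For \ref{H3}, intersect all the $N_p$-series
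containing the given filtration; the constant filtration is one of them.

For \ref{H1} and \ref{H2}, Lemmas~\ref{lem:Kal} and~\ref{lem:sdp} give
$N$-series, so we only have to check $p$-th powers. Let
$\varphi\in\cA_j(F_*)$ and $y\in F_i$. Then $x=[y,\varphi]$ lies in
$F_{i+j}$, and Lemma~\ref{lem:power} gives
\[
y\varphi^py^{-1}=(x\varphi)^p\in F_{i+pj}\,\varphi^p.
\]
Thus $\varphi^p\in\cA_{pj}(F_*)$, which proves \ref{H1}. For $x\in H_n$
and $k\in K_n$, the same lemma gives
$(xk)^p\in H_{pn}k^p\subseteq H_{pn}K_{pn}$, which proves \ref{H2}.
Finally, \ref{H4} follows from Corollary~\ref{cor:graph}(ii).
\end{proof}

\subsection{Conclusions}
We use the superscript $[p]$ in place of $\cP$ for $N_p$-series.

\begin{theorem}\label{thm:p}
For every action of a group $K$ on a group $H$,
\[
\gamma_*^{[p]}(H\rtimes K)=\gamma_*^K(H)^{[p]}\rtimes\gamma_*^{[p]}(K).
\]
The first factor is $\gamma_*^{[p]}(H)$ if and only if $K$ acts
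trivially on $H^{\ab}\otimes\Fp$. In that case
$\gr_*^{[p]}(H\rtimes K)\cong\gr_*^{[p]}(H)\rtimes\gr_*^{[p]}(K)$ as
graded restricted Lie algebras.
\end{theorem}

\begin{proof}
Put $N=[H,H]H^p$. The second term of any $N_p$-series on $H$ contains
$N$, and $(H,N,N,\dots)$ is an $N_p$-series. So
$\gr_1^{[p]}(H)=H^{\ab}\otimes\Fp$. By Proposition~\ref{prop:p}, the
claims now follow from Theorem~\ref{thm:formal},
Corollary~\ref{cor:graph}(i) and Lemma~\ref{lem:sdp}.
\end{proof}

\subsection{A guide to the literature}
Lemma~\ref{lem:HP} is classical, and the proof above is not new. It is
the usual collection argument, written with the face groups of a
Host--Kra cube group as in \cite[App.~E]{GT}. Congruences like
Lemma~\ref{lem:power} are standard consequences of it in the theory of
$p$-groups. For $N_p$-series, \ref{H1} is due to Habiro and Massuyeau
\cite[Prop.~8.5]{HM}, and \ref{H2} to Darn\'e \cite[Prop.~3.10]{Da1} and
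\cite[\S6.1]{DS}. Hypothesis \ref{H4} is proved in \cite[\S6.3]{DS}, for
envelopes of $N$-series. That proof rests on the formula
$F_n^{[p]}=\prod_{ip^j\ge n}F_i^{p^j}$ of \cite[Lem.~4.6]{Ma} and
\cite[\S4]{DS}, which we neither use nor reprove.

\end{document}
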